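\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setting}[theorem]{Setting}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\e}{{\rm e}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Proj}{Proj}

\title{The structure of the boundary valuation of an infinite\\ sequence of local quadratic transforms}
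\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be the union of an infinite sequence of local quadratic transforms of a regular local ring $R$. Heinzer, Olberding and Toeniskoetter describe the limit $V$ of the order valuation rings by two functions $w$ and $\e$, and prove that $V$ has rank at most $2$. Assume that $\dim S=r+1\ge2$, and that either $S$ is archimedean or $R$ is excellent. We prove that $V$ is monomial in $r$ elements whose $\e$-values are powers of the characteristic exponent of the residue field. In particular, the residue field of $V$ is purely transcendental of degree $\dim S-2$ over that of $S$. In the archimedean case every list of such powers occurs. In the non-archimedean case $\e$ is the order valuation of the Noetherian hull of $S$, and we show that this and the monomial description can fail if $R$ is not excellent. We also extend the rank theorem to an arbitrary Noetherian local domain: the Rees valuations of the successive maximal ideals converge to finitely many valuations, each of rank at most $2$.
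\end{abstract}

\section{Introduction and summary}

Let $R=R_0\subsetneq R_1\subsetneq\cdots$ be an infinite sequence of local quadratic transforms of a regular local ring $R$ with quotient field $F$. The union $S=\bigcup_nR_n$ is called a \emph{Shannon extension} of $R$. It is a valuation ring if $\dim R=2$ \cite[Lemma 12]{Abh}, but need not be one in higher dimension \cite{Sha}. Heinzer, Loper, Olberding, Schoutens and Toeniskoetter \cite{HLOST} prove that $S=V\cap T$. Here the \emph{Noetherian hull} $T$ is a localization of some $R_n$, and
\[
V=\{a\in F\mid \ord_{R_n}(a)\ge0\text{ for }n\gg0\}
\]
is the \emph{boundary valuation ring}. If $\dim S=1$, then $S=V$. We assume that $\dim S\ge2$.

Heinzer, Olberding and Toeniskoetter \cite{HOT} express a valuation $v$ for $V$ through the limit $w$ of the normalized order valuations and the limit $\e$ of the orders of transforms. They conclude that $V$ has rank at most $2$. Their description depends on whether $S$ is \emph{archimedean}, that is, whether $\bigcap_na^nS=0$ for every nonunit $a$. If $S$ is not archimedean, then $T$ is local, say with maximal ideal $P$. Using a theorem of Granja and S\'anchez-Giralda \cite{GS}, they show that $\e$ then defines the order valuation ring of $T$, provided that $R/(P\cap R)$ is regular. The later article \cite{GHOT} classifies non-archimedean Shannon extensions as pullbacks, and records the description of $\e$ with the same hypothesis. These results do not determine the residue field of $V$ or the image of $\e$.

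We recall what we need from these articles in Section~\ref{s2}, and in Section~\ref{s3} we attach a graded ring to the sequence. Sections~\ref{s4}--\ref{s6} contain the proof of our main result, which combines Proposition~\ref{consequences} with Theorems~\ref{arch}, \ref{hull} and~\ref{nonarch}. Let $k$ be the residue field of $S$, let $p$ be its characteristic exponent, and let $r=\dim S-1$. Assume that either $S$ is archimedean or $R$ is excellent. Then there exist $z_1,\dots,z_r\in S$ with the following properties.
\begin{enumerate}
\item For every finite sum with coefficients $u_\alpha\in T^\times$,
\[
v\Big(\sum u_\alpha z^\alpha\Big)=\min_\alpha v(u_\alpha z^\alpha).
\]
Every nonzero element of $T$ is such a sum plus an element of larger value.
\item The integers $q_i=\e(z_i)$ are powers of $p$, with $q_1\le\dots\le q_r$, and $\e(F^\times)=q_1\mathbb Z$.
\item The value group of $V$ is $v(T^\times)\oplus\mathbb Zv(z_1)$. The residue field of $V$ is a rational function field over $k$ in $\dim S-2$ variables.
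\item The ideal $(z_1,\dots,z_r)T$ is maximal.
\end{enumerate}
In the archimedean case nothing is assumed about the regular local ring $R$. In that case we also prove that $T$ is a Hilbert ring all of whose maximal ideals have height $r$. Example~\ref{types} realizes every list $(q_1,\dots,q_r)$ of powers of a prime, in the least possible dimension.

In Section~\ref{s6} we remove the regularity hypothesis on $R/(P\cap R)$. For every non-archimedean $S$, Theorem~\ref{nonarch} identifies $\e$ with the restriction of the order valuation of a localization of $\widehat R$. It also determines exactly when $R_n/(P\cap R_n)$ is regular for $n\gg0$. This always happens if $R$ is excellent, and then $\e=\ord_T$. Example~\ref{nonexcellent} shows in every characteristic that both this equality and the monomial description can fail for a ring that is not excellent.

In Section~\ref{s7} we remove the regularity hypothesis on $R$ from the rank theorem. For a sequence of local quadratic transforms of any Noetherian local domain, Theorem~\ref{singular} shows that the Rees valuations of the maximal ideals converge to a finite set of valuations of rank at most $2$. It bounds their number by a multiplicity and extends the decomposition $S=V\cap T$. The closest earlier result for singular rings that we know is the limit formula of \cite{HKT}, which assumes that the order functions are valuations and that the union is a rank $1$ valuation ring.

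Several of our tools are classical. The use of differential operators, additive forms and standard bases along blow-ups is due to Hironaka and Giraud; see \cite{Hir,Gir,CJS}. Since $R$ need not have enough differential operators, we construct them modulo ideals that are negligible along the whole sequence. The proof of Lemma~\ref{jacobian} follows the idea of N\'eron's smoothening process \cite[Chapter 3]{BLR}, and Section~\ref{s7} rests on the degree formula of Rees \cite{Rees}.

For terminology we follow \cite{Mat}. The characteristic exponent of a field is its characteristic if this is positive, and is $1$ otherwise. Results of \cite{HLOST,HOT} are numbered as in the arXiv versions.

\section{Shannon extensions}\label{s2}

\begin{setting}\label{setting}
We use the following notation and assumptions.
\begin{enumerate}
\item $\{(R_n,\m_n,k_n)\}_{n\ge0}$ is a sequence of local quadratic transforms of a regular local ring $R=R_0$ with quotient field $F$. All the $R_n$ have the same dimension $d\ge2$.
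\item The union $(S,N,k)$ has dimension at least $2$, and $p$ is the characteristic exponent of $k$.
\item $\ord_n$ is the order valuation of $R_n$, with valuation ring $V_n$, and $G_n=\bigoplus_j\m_n^j/\m_n^{j+1}$. The class in degree $j$ of $f\in\m_n^j$ is written $[f]_j$.
\item $x_n\in\m_n$ generates $\m_nR_{n+1}$. For $m\ge n$,
\[
\pi_{n,m}=x_n\cdots x_{m-1},\qquad \sigma_{n,m}=1+\ord_m(\pi_{n,m}),\qquad \pi_m=\pi_{0,m},\qquad\sigma_m=\sigma_{0,m}.
\]
\item $xS$ is an $N$-primary ideal and $T=S[1/x]$. Every $x_n$ is a unit of $T$; equivalently, $T$ is a localization of $R$. Thus $T=S[1/x_n]$ for all $n$.
\item $v$ is a valuation for the boundary valuation ring $V$.
\end{enumerate}
\end{setting}

Constant dimension and the condition in item 5 are obtained by deleting finitely many terms \cite[Setting 3.3]{HOT}. The transforms of a nonzero $a=a_n\in R_n$ are given by $a_{m+1}=a_m/x_m^{\ord_m(a_m)}$ for $m\ge n$. We collect the earlier results that we use.

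\begin{theorem}\label{known}
Assume Setting~\ref{setting}.
\begin{enumerate}
\item {\rm\cite[Theorems 4.1, 5.4 and Lemma 5.2]{HLOST}} We have $S=V\cap T$ and $\dim T=\dim S-1$. For $a\in F^\times$, the sign of $\ord_n(a)$ is eventually constant and is the sign of $v(a)$.
\item {\rm\cite[Remark 2.3, Lemmas 5.2 and 5.4]{HOT}} The orders of the transforms of $a$ are nonincreasing. Their limit $\e(a)$ defines a homomorphism $F^\times\to\mathbb Z$ that factors through $v$. A nonzero $a\in T$ is a unit if and only if $\e(a)=0$.
\item {\rm\cite[Theorems 5.6, 5.9 and 5.10]{HOT}} The limit $w(a)=\lim_n\ord_n(a)/\ord_n(x)$ exists in $\mathbb R\cup\{\pm\infty\}$, and $0<w(x_n)<\infty$. For nonzero $a\in R_n$ we have $w(a)=\sum_{m\ge n}\ord_m(a_m)w(x_m)$.
\item {\rm\cite[Theorem 6.1]{HOT}} $S$ is archimedean if and only if $\tau=\sum_nw(x_n)$ is finite. In this case $w$ is a real valuation dominating $S$.
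\item {\rm\cite[Theorems 8.1, 8.3 and 8.5]{HOT}} If $S$ is non-archimedean, then $T$ is local with maximal ideal $P=\{a\in S\mid w(a)=\infty\}$, and $\e$ is a valuation. If also $R/(P\cap R)$ is regular, then $\e$ defines the order valuation ring of $T$.
\item {\rm\cite[Theorem 6.4 and Corollary 8.6]{HOT}} $V$ has rank at most $2$.
\end{enumerate}
\end{theorem}

\section{The graded ring of a Shannon extension}\label{s3}

\begin{definition}
Assume Setting~\ref{setting}. For $n,j\ge0$, let
\[
I_{n,j}=\bigcap_{m\ge n}\pi_{n,m}^j\m_m^j,\qquad M_j=\bigcup_{n\ge0}\pi_n^jI_{n,j}.
\]
The set $I_{n,j}$ is an ideal of $R_n$, and the union is increasing. For $f\in M_j$ write $f_{(n)}=f/\pi_n^j$, and let $M_j^+$ consist of those $f$ with $f_{(n)}\in\m_n^{j+1}$ for $n\gg0$. Since $M_0=S$ and $M_0^+=N$, we obtain a graded $k$-algebra
\[
A=\bigoplus_{j\ge0}M_j/M_j^+.
\]
We call $f\in M_j\setminus M_j^+$ \emph{normalized of degree $j$}, and write $\bar f$ for its class in $A$. Let $A^{(n)}$ be the graded $k_n$-subalgebra of $G_n$ whose part of degree $j$ is the image of $I_{n,j}$.
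\end{definition}

Up to isomorphism, $A$ is unchanged if we delete initial terms or choose other $x_n$. The first lemma compares leading forms in two consecutive rings.

\begin{lemma}\label{onestep}
Assume Setting~\ref{setting}.
\begin{enumerate}
\item There is a graded $k_{n+1}$-algebra map $G_{n+1}\to G_n\otimes_{k_n}k_{n+1}$ that sends $[g/x_n^j]_j$ to $[g]_j\otimes1$ whenever $g\in\m_n^j$ and $g/x_n^j\in\m_{n+1}^j$.
\item Let $g_i\in\m_n^{j_i}$ and $g_i'=g_i/x_n^{j_i}\in\m_{n+1}^{j_i}$ for $1\le i\le s$. If $f\in\m_n^j$ and $f/x_n^j\in(g_1',\dots,g_s')+\m_{n+1}^{j+1}$, then $[f]_j\in([g_1]_{j_1},\dots,[g_s]_{j_s})G_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\m_n=(x_n,y_2,\dots,y_d)$ and let $c_i\in k_{n+1}$ be the residue of $y_i/x_n$. Put $X=[x_n]_1$ and $Y_i=[y_i]_1-c_iX$, so that $G_n\otimes k_{n+1}=k_{n+1}[X,Y]$. The rule $g/x_n^j\mapsto[g]_j(1,Y)$, for $g\in\m_n^j$, defines a local homomorphism $R_{n+1}\to k_{n+1}[Y]_{(Y)}$. If $g/x_n^j\in\m_{n+1}^j$, then $[g]_j(1,Y)\in(Y)^j$, so $[g]_j$ does not involve $X$. Passing to associated graded rings proves item 1.

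In item 2, the polynomial $[f]_j(1,Y)$ has degree at most $j$. Modulo $(Y)^{j+1}$ it lies in the ideal generated by the forms $[g_i]_{j_i}\in k_{n+1}[Y]$. Hence each of its homogeneous components lies in that ideal. The conclusion therefore holds over $k_{n+1}$, and it descends to $k_n$.
\end{proof}

\begin{lemma}\label{basic}
Assume Setting~\ref{setting}.
\begin{enumerate}
\item If $f$ is normalized of degree $j$, then $\e(f)=j$ and $\ord_n(f)=j\sigma_n$ for $n\gg0$. Thus $v(f)$ depends only on $j$, and the elements of $M_j^+$ have larger value.
\item Every nonzero element of $T$ is a unit of $T$ times a normalized element.
\item The rule $[f_{(n)}]_j\mapsto f+M_j^+$, for $f\in\pi_n^jI_{n,j}$, embeds $A^{(n)}\otimes_{k_n}k$ in $A$. In each fixed degree this map is bijective for $n\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in\pi_n^jI_{n,j}$. Suppose $\ord_n(f_{(n)})=j$. Since orders of transforms do not increase, the $f_{(m)}$ with $m\ge n$ are the transforms of $f_{(n)}$ and all have order $j$. Hence $f$ is normalized and $\e(f)=j$. Suppose instead that $\ord_n(f_{(n)})>j$. Then $f_{(n+1)}=x_ng$ with $g\in R_{n+1}$. If $f_{(n+1)}$ had order $j$, we would have $j=\e(f)=\e(g)\le\ord_{n+1}(g)=j-1$. By induction $f\in M_j^+$. This proves item 1 and shows that $A^{(n)}\to A$ is well defined and injective.

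For item 2 we may assume that the element $a$ lies in $R$. For $n\gg0$, the element $\pi_n^{\e(a)}a_n$ is normalized, and it differs from $a$ by a unit of $T$.

By Lemma~\ref{onestep}(1), forms in $A^{(n)}$ that are linearly independent over $k_n$ remain independent over $k_{n+1}$ in $A^{(n+1)}$. They are therefore independent over $k$ in $A$. The subalgebras $A^{(n)}\otimes k$ increase to $A$, and their dimensions in degree $j$ are at most $\binom{j+d-1}{d-1}$. Item 3 follows.
\end{proof}

\begin{lemma}\label{independent}
Assume Setting~\ref{setting}. Let $z_1,\dots,z_r$ be normalized elements whose classes are algebraically independent over $k$. Let $g=\sum u_\alpha z^\alpha$ be a nonempty finite sum with $u_\alpha\in T^\times$. Then $v(g)=\min v(u_\alpha z^\alpha)$. If $g$ is normalized, then $\bar g\in k[\bar z_1,\dots,\bar z_r]$.
\end{lemma}

\begin{proof}
Let $g_0$ be the sum of the terms of least value. Since $\e$ factors through $v$, the monomials $z^\alpha$ in these terms are normalized of one degree $j$, and so have equal value. Their coefficients then have equal value, so $u_\alpha=uc_\alpha$ with $u\in T^\times$ and $c_\alpha\in V^\times\cap T^\times=S^\times$. By algebraic independence, $g_0/u$ is normalized of degree $j$. This gives the formula for $v(g)$. If $g$ is normalized, its degree is $j$ and $u\in S^\times$. The element $g-g_0\in M_j$ has larger value than $g$, so $\bar g=\bar g_0$.
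\end{proof}

\begin{definition}\label{monomial}
We say that $V$ is \emph{monomial of type $(q_1,\dots,q_r)$} if $A$ is a polynomial ring $k[\bar z_1,\dots,\bar z_r]$, where $z_i$ is normalized of degree $q_i>0$ and $q_1\mid q_2\mid\dots\mid q_r$.
\end{definition}

The Hilbert series of $A$ determines the type. The next proposition says what the definition means for the valuation.

\begin{proposition}\label{consequences}
Assume Setting~\ref{setting} and that $V$ is monomial, with $z_i$ and $q_i$ as in Definition~\ref{monomial}.
\begin{enumerate}
\item Every nonempty finite sum $g=\sum u_\alpha z^\alpha$ with $u_\alpha\in T^\times$ has value $\min v(u_\alpha z^\alpha)$. For every nonzero $f\in T$ there is such a sum with $v(f-g)>v(f)$.
\item $v(F^\times)=v(T^\times)\oplus\mathbb Zv(z_1)$ and $\e(F^\times)=q_1\mathbb Z$.
\item The residues $t_i$ of $z_i/z_1^{q_i/q_1}$, for $2\le i\le r$, are algebraically independent over $k$, and the residue field of $V$ is $k(t_2,\dots,t_r)$.
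\end{enumerate}
\end{proposition}

\begin{proof}
Item 1 follows from Lemmas~\ref{basic} and~\ref{independent}, and it implies that the $t_i$ are algebraically independent. If $f$ is normalized of degree $j$, then $q_1$ divides $j$, and $f/z_1^{j/q_1}$ is a unit of $V$ with residue in $k[t_2,\dots,t_r]$. By Lemma~\ref{basic}(2), every element of $F^\times$ has the form $uz_1^ab$, where $u\in T^\times$, $a\in\mathbb Z$, and $b$ is a unit of $V$ with residue in $k(t_2,\dots,t_r)$. Its $\e$-value is $aq_1$. If its $v$-value is $0$, then $a=0$ and $u\in S^\times$. Items 2 and 3 follow.
\end{proof}

\section{Archimedean Shannon extensions}\label{s4}

We prove in this section that $V$ is monomial whenever $S$ is archimedean. The Hasse derivatives of a polynomial $\Phi$ are defined by $\Phi(Y+t)=\sum_\alpha\partial_\alpha\Phi(Y)t^\alpha$. The following lemma belongs to the theory of Hironaka \cite{Hir} and Giraud \cite{Gir}. We include a proof.

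\begin{lemma}\label{additive}
Let $\kappa$ be a field of characteristic exponent $p$, and let $B$ be a graded subalgebra of $\kappa[Y_1,\dots,Y_d]$ that is stable under all Hasse derivatives. After a permutation of the variables, $B=\kappa[\theta_1,\dots,\theta_r]$, where
\[
\theta_i=Y_i^{q_i}+\sum_{l>i}c_{il}Y_l^{q_i}
\]
and $q_1\le\dots\le q_r$ are powers of $p$. In particular, $B$ is a polynomial ring and $\kappa[Y]$ is a free $B$-module.
\end{lemma}

\begin{proof}
The additive forms are the forms $\sum c_lY_l^q$ with $q$ a power of $p$. Gaussian elimination, in one degree after another, gives $\theta_i\in B$ of the stated shape such that $\kappa[\theta]$ contains every additive form in $B$. For the lexicographic order, the leading monomials of $\kappa[\theta]$ form the monoid $\Sigma$ generated by the $Y_i^{q_i}$.

Suppose $\Phi\in B\setminus\kappa[\theta]$ is a form of least degree. We may assume that no monomial of $\Phi$ is in $\Sigma$. Since $\Phi$ is not additive, it has a largest nonadditive monomial $Y^\beta$. Choose $\alpha\ne0,\beta$ with $\binom\beta\alpha\ne0$ in $\kappa$. The forms $\partial_\alpha\Phi$ and $\partial_{\beta-\alpha}\Phi$ lie in $\kappa[\theta]$ and have leading monomials $Y^{\beta-\alpha}$ and $Y^\alpha$. Thus $Y^\beta\in\Sigma$, a contradiction.
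\end{proof}

The archimedean hypothesis enters through the next lemma.

\begin{lemma}\label{large}
Assume Setting~\ref{setting} and that $S$ is archimedean. Let $j\ge1$. Then every $I_{n,j}$ is $\m_n$-primary, and for each $l$ we have $\m_l\subseteq I_{n,j}$ for $n\gg0$.
\end{lemma}

\begin{proof}
Induction on $m$ shows that $g\in R_n$ lies in $I_{n,j}$ if and only if $\ord_m(g)\ge j\sigma_{n,m}$ for all $m\ge n$. Since $T$ is not a field, there is a normalized $f$ of some degree $i>0$. Theorem~\ref{known}(3) gives $w(f)=i\tau$, so $\sigma_m/\ord_m(x)\to\tau$. Hence
\[
\lim_{m\to\infty}\frac{\sigma_{n,m}}{\ord_m(x)}=\tau_n,\qquad\text{where }\tau_n=\sum_{a\ge n}w(x_a)<\infty.
\]
For fixed $n$, the ratio $\sigma_{n,m}/\ord_m(\m_n)$ is therefore bounded, and $I_{n,j}$ contains a power of $\m_n$. Now choose $n_0$ with $j\tau_{n_0}<w(x_l)$. For all large $n$ and all $m\ge n$, we have $\ord_m(\m_l)\ge j\sigma_{n_0,m}\ge j\sigma_{n,m}$.
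\end{proof}

We next construct a truncated Taylor expansion on $R_n$ and follow it through all later rings. Here $t=(t_1,\dots,t_d)$ denotes indeterminates of degree $1$.

\begin{lemma}\label{taylor}
Assume Setting~\ref{setting} and that $S$ is archimedean. Fix $c\ge1$ and let $n$ be sufficiently large. Let $y_1,\dots,y_d$ generate $\m_n$, put $Y_l=[y_l]_1$ and $J=I_{n,c+1}$, and let $C$ be a coefficient field or Cohen ring of $\widehat R_n$.
\begin{enumerate}
\item There is a $C$-algebra map $\phi:\widehat R_n\to(R_n/J)[t]/(t)^{c+1}$ with $\phi(y_l)=y_l+t_l$. We write $\phi(f)=\sum_{|\alpha|\le c}(D_\alpha f)t^\alpha$, with any choice of representatives $D_\alpha f\in R_n$.
\item For each $m\ge n$ there is a graded $k_m[t]$-algebra automorphism $\psi_m$ of $G_m[t]$ with the following property. Put $\pi=\pi_{n,m}$. If $0\le i,j\le c$, $f\in R_n$ and $f/\pi^j\in\m_m^i$, then $\pi^{|\alpha|-j}D_\alpha f\in\m_m^{i-|\alpha|}$ for $|\alpha|\le i$, and
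\begin{equation}\label{eqtaylor}
\psi_m\big([f/\pi^j]_i\big)=\sum_{|\alpha|\le i}\big[\pi^{|\alpha|-j}D_\alpha f\big]_{i-|\alpha|}\,t^\alpha.
\end{equation}
Moreover, $\psi_n(Y_l)=Y_l+t_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
The target of $\phi$ is Artinian by Lemma~\ref{large}, so $Z_l\mapsto y_l+t_l$ defines a map to it from $C[[Z_1,\dots,Z_d]]$. In equal characteristic this proves item 1.

In mixed characteristic, Lemma~\ref{large} gives $p\in I_{a,c+1}\subseteq\m_a^{c+1}$ for some $a$, and $\m_a\subseteq J$ for $n\gg0$. Thus $p\in J^{c+1}$. Let $\widetilde J$ be the set of elements of $(Z)C[[Z]]$ whose image in $\widehat R_n$ lies in $J\widehat R_n$. Choose $h\in\widetilde J^{c+1}$ with image $p$. Then $p-h$ is a regular parameter, so $\widehat R_n=C[[Z]]/(p-h)$ by dimension. Our map sends $\widetilde J$ into $(t)$. It therefore kills $h$ as well as $p$, and item 1 follows.

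For item 2 we construct ring maps
\[
\phi_m:R_m\to(R_m/JR_m)[t]/(t)^{c+1}
\]
that reduce modulo $(t)$ to the natural maps, such that $\phi_n$ is the restriction of $\phi$ and $\phi_{m+1}(f)(t)=\phi_m(f)(x_mt)$ for $f\in R_m$. Given $\phi_m$, write $\m_m=(x_m,u_2,\dots,u_d)$. Then
\[
\phi_m(x_m)(x_mt)=x_m(1+b_1),\qquad\phi_m(u_l)(x_mt)=u_l+x_mb_l,
\]
with all $b_l\in(t)$. Since $R_m[\m_m/x_m]=R_m[U_2,\dots,U_d]/(x_mU_l-u_l)$, we may send $u_l/x_m$ to $(u_l/x_m+b_l)/(1+b_1)$. The ideal $(t)$ is nilpotent, so this map extends to the localization $R_{m+1}$.

By induction, $\phi_m(\pi)=\pi\epsilon$ with $\epsilon\in1+(t)$, and $\phi_m(f)=\sum\pi^{|\alpha|}(D_\alpha f)t^\alpha$ for $f\in R_n$. Since $JR_m\subseteq\m_m^{c+1}$, the map $\phi_m$ induces a graded map from $G_m$ to the truncation of $G_m[t]$ in degrees at most $c$. It adds to each linear form a linear form in $t$. This substitution defines $\psi_m$.

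Let $g=f/\pi^j\in\m_m^i$. Lift $\epsilon^j\phi_m(g)$ to $\sum g_\alpha t^\alpha\in(\m_m,t)^iR_m[t]$. The class of this lift in degree $i$ is $\psi_m([g]_i)$. From $\phi_m(f)=\pi^j\epsilon^j\phi_m(g)$ we get
\[
\pi^{|\alpha|}D_\alpha f-\pi^jg_\alpha\in JR_m\subseteq\pi^{c+1}\m_m^{c+1}.
\]
Thus $\pi^{|\alpha|-j}D_\alpha f-g_\alpha\in\m_m^{c+1}$, which proves item 2.
\end{proof}

\begin{theorem}\label{arch}
Assume Setting~\ref{setting} and that $S$ is archimedean. Then $V$ is monomial of type $(q_1,\dots,q_r)$, where the $q_i$ are powers of $p$. For $n\gg0$, we have $A=A^{(n)}\otimes_{k_n}k$, the algebra $A^{(n)}$ is generated by additive forms, and $G_n$ is free over $A^{(n)}$.
\end{theorem}

\begin{proof}
Fix $c$ and let $n\gg0$. If $f\in I_{n,j}$ with $j\le c$, then Lemma~\ref{taylor}(2), applied with $i=j$ for all $m$, gives $D_\alpha f\in I_{n,j-|\alpha|}$ for $|\alpha|\le j$. The case $m=n$ shows that $[D_\alpha f]_{j-|\alpha|}=\partial_\alpha[f]_j$. By the Leibniz rule, the subalgebra of $A^{(n)}$ generated in degrees at most $c$ is stable under Hasse derivatives. It is thus of the form given in Lemma~\ref{additive}.

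By Lemma~\ref{basic}(3), the subalgebra of $A$ generated in degrees at most $c$ is a polynomial ring in at most $d$ variables. So a minimal homogeneous generating set of $A$ has at most $d$ members of degree at most $c$. As $c$ is arbitrary, $A$ is finitely generated. Choose $c$ at least as large as the degrees of its generators. For $n\gg0$ we then have $A=A^{(n)}\otimes k$, and $A^{(n)}$ is generated in degrees at most $c$. The first paragraph gives the remaining assertions.
\end{proof}

\section{The Noetherian hull of an archimedean Shannon extension}\label{s5}

To identify the integer $r$ in Theorem~\ref{arch}, we compare the ideals of $T$ with those of $A$.

\begin{notation}\label{initial}
Assume Setting~\ref{setting} and that $S$ is archimedean. For an ideal $\fa$ of $T$, put $\fa_n=\fa\cap R_n$, and let $L(\fa_n)\subseteq G_n$ be its ideal of leading forms. Let $\In(\fa)$ be the ideal of $A$ whose part of degree $j$ is the image of $\fa\cap M_j$. Choose finitely many normalized $g_l\in\fa$ whose classes generate $\In(\fa)$. For $n\gg0$, let $\fg_n\subseteq L(\fa_n)$ be the ideal generated by the leading forms of the $g_{l,(n)}$. By Theorem~\ref{arch}, the Hilbert series satisfy
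\begin{equation}\label{eqhilbert}
H(G_n/\fg_n)=H(G_n)\,H(A/\In(\fa))/H(A).
\end{equation}
This series is independent of $n$, and $\hgt\fg_n=\hgt\In(\fa)$ if $\fa$ is proper.
\end{notation}

\begin{theorem}\label{standard}
With Notation~\ref{initial}, $L(\fa_n)=\fg_n$ for $n\gg0$. In particular, $\hgt\q=\hgt\In(\q)$ for every prime ideal $\q$ of $T$.
\end{theorem}

\begin{proof}
For large $n$, let $j_n\le\infty$ be the least degree in which $\fg_n$ and $L(\fa_n)$ differ. We claim that $j_{n+1}\le j_n$. Suppose $j=j_n<j_{n+1}$, and choose $f\in\fa_n\cap\m_n^j$ with $[f]_j\notin\fg_n$. By subtracting multiples of the $g_{l,(n+1)}$ from $f/x_n^j\in\fa_{n+1}$, we can raise its order beyond $j$. This contradicts Lemma~\ref{onestep}(2).

If the first assertion fails, then $j_n$ has a constant finite value $j$ for $n\gg0$. Choose $c\ge1$ at least as large as $j$ and the degrees of the $g_l$. Fix a large $n$ for which Lemma~\ref{taylor} holds, and use its notation. Let $\Delta\subseteq\mathbb N^d$ be the set of exponents of the monomials outside the lexicographic initial ideal of $\fg_n$. These monomials form a basis of $G_n/\fg_n$, and the set of them is closed under taking divisors.

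Choose $f\in\fa_n\cap\m_n^j$ with $[f]_j\notin\fg_n$, and choose $b>j$ such that $\phi$ kills $\m_n^b\widehat R_n$. We subtract multiples of the $g_{l,(n)}$ from $f$, in the degrees $j,\dots,b-1$ in turn. This preserves the stated properties of $f$ and achieves
\[
f\equiv\sum_{\beta\in\Delta,\ j\le|\beta|<b}c_\beta y^\beta\pmod{\m_n^b\widehat R_n},\qquad c_\beta\in C.
\]
We may therefore take $D_\alpha f=0$ for $\alpha\notin\Delta$.

For $m\ge n$, let $\mathfrak h_m=\psi_m(\fg_mG_m[t])$. We claim that
\begin{equation}\label{eqfree}
\bigoplus_{\alpha\in\Delta}G_mt^\alpha\longrightarrow G_m[t]/\mathfrak h_m
\end{equation}
is bijective. Apply \eqref{eqtaylor} to the $g_{l,(n)}$, at the indices $m$ and $n$. It shows that modulo the elements of positive degree in $G_m$, the ideal $\mathfrak h_m$ is generated by the $\Phi(t)$ with $\Phi\in\fg_n$. Hence \eqref{eqfree} is surjective by the graded Nakayama lemma. Since $\psi_m$ is an automorphism, the target has the Hilbert series of $(G_m/\fg_m)[t]$. By \eqref{eqhilbert}, so does the source. This proves the claim.

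We now show that $f\in I_{n,j}$. Otherwise let $m>n$ be least such that $g=f/\pi_{n,m}^j\notin\m_m^j$. Then $g\in\fa_m$ has order $i<j=j_m$, so $[g]_i\in\fg_m$. The nonzero element $\psi_m([g]_i)$ lies in $\mathfrak h_m$. By \eqref{eqtaylor} it involves only the $t^\alpha$ with $\alpha\in\Delta$, contrary to the injectivity of \eqref{eqfree}.

Thus $\pi_n^jf\in\fa\cap M_j$, and its class lies in $\In(\fa)$. Since $A=A^{(n)}\otimes k$, it follows that $[f]_j\in\fg_n$. This contradiction proves the first assertion. For the second, $T$ is a localization of $R_n$, so $\hgt\q=\hgt\q_n=\hgt L(\q_n)=\hgt\In(\q)$.
\end{proof}

\begin{lemma}\label{proper}
Assume Setting~\ref{setting} and that $S$ is archimedean. Let $\q$ be a prime ideal of $T$ of height $h$. Let $f_1,\dots,f_s$ be normalized of positive degree, and assume that $\In(\q)+(\bar f_1,\dots,\bar f_s)$ has height at least $h+s$. Then $\q+(f_1,\dots,f_s)T\ne T$.
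\end{lemma}

\begin{proof}
Fix a large $n$. For $m\ge n$, let $\fb_m=\q_m+(f_{1,(m)},\dots,f_{s,(m)})R_m\subseteq\m_m$. The ring $R_{m+1}/x_mR_{m+1}$ is a local ring of $\Proj G_m$. The image of $\fb_{m+1}$ in it contains the dehomogenizations of the leading forms of the $f_{i,(m)}$ and of the $g_{l,(m)}$ chosen for $\q$. By flatness these forms generate an ideal of $G_m$ of height at least $h+s$. Hence no prime ideal of height at most $h+s$ contains both $\fb_{m+1}$ and $x_m$.

For $m>n$, Krull's theorem in the catenary ring $R_m$ gives a prime $\mathfrak P\supseteq\fb_m$ of height at most $h+s$. Since $x_{m-1}\notin\mathfrak P$, the prime $\mathfrak P\cap R_{m-1}$ has the same localization, and so the same height. It contains $\fb_{m-1}$. Repeating this argument gives $x_n\notin\mathfrak P$. The ideals $\fb_mR_m[1/x_n]$ are thus proper, and their union is $\q+(f_1,\dots,f_s)T$.
\end{proof}

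\begin{theorem}\label{hull}
Assume Setting~\ref{setting} and that $S$ is archimedean. Write $A=k[\bar z_1,\dots,\bar z_r]$ as in Theorem~\ref{arch}.
\begin{enumerate}
\item Every maximal ideal of $T$ has height $r$, and $T$ is a Hilbert ring.
\item $(z_1,\dots,z_r)T$ is a maximal ideal.
\item $r=\dim S-1$. The residue field of $V$ is purely transcendental of degree $\dim S-2$ over $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{standard}, $\dim T\le r$. Let $\q$ be a prime of height $h<r$. Choose a normalized $f$ of degree $j>0$ whose class avoids the primes of height $h$ containing $\In(\q)$. For $a\gg0$, Lemma~\ref{large} gives $x_0^a\in M_j^+$, so $f+x_0^a$ has the same class as $f$. By Lemma~\ref{proper}, the ideals $\q+(f+x_0^a)T$ are proper. They strictly contain $\q$ and are pairwise comaximal. Hence $T/\q$ has infinitely many primes of height $1$, and their intersection is zero. This proves item 1. Item 3 follows from Proposition~\ref{consequences}.

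The ideal $\fa=(z_1,\dots,z_r)T$ is proper by Lemma~\ref{proper}. Let $\fb$ be a maximal ideal containing it. Both $\In(\fa)$ and $\In(\fb)$ equal $(\bar z_1,\dots,\bar z_r)$. For $n\gg0$, Theorem~\ref{standard} gives $L(\fa_n)=L(\fb_n)$. Since $\fa_n\subseteq\fb_n$, these ideals are equal, and $\fa=\fb$.
\end{proof}

Here $N$ is not principal, so $d\ge r+2$ by \cite[Corollary 3.6]{HLOST}. We show that every type occurs with $d=r+2$. If $q_1>1$, then the transforms of every regular parameter of every $R_n$ eventually become units. The example is thus related to the known failures of maximal contact in positive characteristic \cite{CJS}. Cycles of blow-ups of purely inseparable equations are used for a different purpose by Hauser and Perlega \cite{HP}.

\begin{example}\label{types}
Let $\kappa$ be a field of prime characteristic $p$, and let $q_1\le\dots\le q_r$ be powers of $p$. Then $R=\kappa[x,y,z_1,\dots,z_r]_{(x,y,z)}$ has an archimedean Shannon extension whose boundary valuation ring has type $(q_1,\dots,q_r)$.
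\end{example}

\begin{proof}
Put $Q_i=q_1\cdots q_i$, $Q=Q_r$ and $a_i=1+Q-Q/Q_i$ for $0\le i\le r$. Put $z_0=xy$ and $u_i=z_i/x^{a_i}$, so that $u_0=y$. Define
\[
x'=y/x^{Q-1},\qquad\eta=x'^{\,Q+1}/x,\qquad y'=\eta-1,\qquad\beta=x'^{\,Q}/\eta.
\]
Then $y=\beta^Q\eta$. Define $u_i'$ and $z_i'$ by $u_i=\beta^{Q/Q_i}(1+u_i')$ and $z_i'=x'^{\,a_i}u_i'$. In particular $u_0'=y'$. Let $\pi=x^{Q-1}x'^{\,Q+1}$, and write $\sim$ for equality up to a power of $\eta$. Since $(Q+1)a_i+Q^2/Q_i-(Q^2+Q)=a_i$, we have
\begin{equation}\label{eqexample}
x^{a_i}\beta^{Q/Q_i}\sim\pi x'^{\,a_i},\qquad z_i/\pi\sim x'^{\,a_i}+z_i'.
\end{equation}
Perform $Q-1$ quadratic transforms dividing by $x$, and then $Q+1$ dividing by $x'$. Take each at the origin of its chart, except that the last is taken at $x/x'^{\,Q+1}=1$, $z_i/\pi=0$. By \eqref{eqexample},
\[
R_{2Q}=\kappa[x',y',z_1',\dots,z_r']_{(x',y',z')}.
\]
Repeat the construction indefinitely, and write $x^{(l)},y^{(l)}$ for the first two coordinates after $l$ rounds. All the $x^{(l)}$ are $N$-primary. With $w(x)=1$ we have $w(x^{(l)})=(Q+1)^{-l}$ and $w(\pi)=Q$, so $\tau=Q+1$.

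For $1\le i\le r$, let $h_i=u_i^{q_i}-u_{i-1}$ and
\[
f_i=x^{q_ia_i}h_i=z_i^{q_i}-x^{q_ia_i-a_{i-1}}z_{i-1}.
\]
The element $f_i$ has order $q_i$ in $R$. Its leading form is monic in $z_i$ and does not involve $z_{i+1},\dots,z_r$, so these forms are algebraically independent. In characteristic $p$ we have $h_i=\beta^{Q/Q_{i-1}}h_i'$, and hence $f_i\sim\pi^{q_i}f_i'$. Therefore $\ord_m(f_i)=q_i\sigma_m$ whenever $2Q$ divides $m$. On the other hand, $\ord_m(f_i)=\sum_{l\le m}o_l\ord_m(\m_l)$, where the $o_l\le q_i$ are the orders of the transforms of $f_i$. So all $o_l$ equal $q_i$, and $f_i\in I_{0,q_i}$ is normalized. It follows that $\dim S\ge2$, that $S$ is archimedean, and that the $\bar f_i$ are algebraically independent.

It remains to prove that the $\bar f_i$ generate $A$. We show that $T$ contains the field $K=\kappa(x,u_r)$. Since $w(f_i)=q_i\tau$, we have $w(h_i)=Q/Q_{i-1}$. Put $\tilde x=x$ and
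\[
\tilde y=u_r^Q=y+\sum_ih_i^{Q_{i-1}},
\]
so that $w(\tilde y-y)\ge Q$. Define $\tilde\eta$, $\tilde x^{(l)}$ and $\tilde y^{(l)}$ from $\tilde x,\tilde y$ by the formulas above. The sets
\[
W_l=\{1+a\mid a\in T,\ w(a)\ge Qw(x^{(l+1)})\}
\]
form an increasing chain of subgroups of $S^\times$. As $y\in T^\times$ and $w(y)=Q^2/(Q+1)$, both $\tilde x/x$ and $\tilde y/y$ lie in $W_0$. So do $\tilde x'/x'$ and $\tilde\eta/\eta$. The element $\tilde y'/y'-1=(\tilde\eta-\eta)/y'$ of $T$ then has value at least
\[
Qw(x')-\frac{Q^2}{Q+1}w(x')=Qw(x'').
\]
By induction, $\tilde x^{(l)}/x^{(l)}$ and $\tilde y^{(l)}/y^{(l)}$ lie in $W_l$ for all $l$.

Thus $S$ dominates the rings $\kappa[\tilde x^{(l)},\tilde y^{(l)}]_{(\tilde x^{(l)},\tilde y^{(l)})}$. These are iterated quadratic transforms in dimension $2$, so their union is a valuation ring of $\kappa(x,\tilde y)$ \cite[Lemma 12]{Abh}. It has rank $1$ because $w$ dominates it. Inverting $x$ gives $\kappa(x,\tilde y)\subseteq T$, and so $K\subseteq T$.

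Finally, $\kappa[x,y,z]\subseteq K[f_1,\dots,f_r]$, and $T$ is a localization of $\kappa[x,y,z]$. Every nonzero element of $T$ is therefore a sum of distinct monomials in the $f_i$ with coefficients in $T^\times$. Lemma~\ref{independent} gives $A=\kappa[\bar f_1,\dots,\bar f_r]$.
\end{proof}

\section{Non-archimedean Shannon extensions}\label{s6}

\begin{discussion}\label{completion}
Assume Setting~\ref{setting} and that $S$ is non-archimedean. Let $P$ be the maximal ideal of $T$, and put $\p_n=P\cap R_n$ and $\p=\p_0$. Let $R_n'$ be the localization of $R_n\otimes_R\widehat R$ at the maximal ideal generated by $\m_n$. It is faithfully flat over $R_n$ and has the same completion. The $R_n'$ form a sequence of local quadratic transforms of $\widehat R$. This sequence satisfies Setting~\ref{setting} with the same $x_n$, and its functions $\e'$ and $w'$ extend $\e$ and $w$. Since $\tau=\infty$, its union is non-archimedean. Its Noetherian hull is $\widehat R_H$, where
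\[
H=\{f\in\widehat R\mid w'(f)=\infty\},\qquad H\cap R=\p.
\]
Such primes of infinite value in a completion are studied in \cite{CG}. For an ideal $\fb\subseteq H$, put $\fb_n=\fb R_n'[1/x_0]\cap R_n'$. If $\fb=\p\widehat R$, then $\fb_n=\p_nR_n'$ by flatness.
\end{discussion}

\begin{lemma}\label{jacobian}
With notation as in Discussion~\ref{completion}, let $\fb$ be $H$ or $\p\widehat R$. If $\widehat R_H/\fb\widehat R_H$ is regular, then $R_n'/\fb_n$ is regular for $n\gg0$.
\end{lemma}

\begin{proof}
Write $\widehat R/\fb=O/\fa$ with $O=C[[Z_1,\dots,Z_d]]$. Here $C$ is a field if $\widehat R/\fb$ contains a field. Otherwise $C$ is a Cohen ring, and then $p\notin\p$, so $p\notin H$. Let $\mathfrak H\subset O$ be the preimage of $H$.

The Jacobian matrix of $\mathfrak H$, taken with respect to all derivations of $O$, has rank $\hgt\mathfrak H$ modulo $\mathfrak H$. If $C$ is a field, this is Nagata's Jacobian criterion \cite[Theorem 30.10]{Mat}. In the other case, $O/\mathfrak H$ is a domain of characteristic $0$ that is finite over a power series ring over $C$ in $d-\hgt\mathfrak H$ variables. Its module of continuous differentials over $C$ thus has rank $d-\hgt\mathfrak H$, which gives the same conclusion. By hypothesis, $\fa O_{\mathfrak H}$ is generated by part of a regular system of parameters, say $f_1,\dots,f_h\in\fa$. Hence there are derivations $\delta_1,\dots,\delta_h$ of $O$ with $\det(\delta_af_b)\notin\mathfrak H$.

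The rings $R_n'/\fb_n$ are successive quadratic transforms. Write them as $O_n/\fa_n$, where the $O_n$ are successive quadratic transforms of $O$. The function $w'$ induces a function $O_n\to[0,\infty]$ that is infinite on $\fa_n$. A quadratic transform of a regular local ring is regular, so it suffices to derive a contradiction from the assumption that no $O_n/\fa_n$ is regular.

Suppose that $f_1,\dots,f_h\in\fa_n$ and derivations $\delta_1,\dots,\delta_h$ of $O_n$ have a determinant of finite value $\rho$. The ideal $\fa_n$ is contained in the prime $\fa O_{\mathfrak H}\cap O_n$ of height $h$. If the $f_b$ were part of a regular system of parameters of $O_n$, they would generate $\fa_n$, and $O_n/\fa_n$ would be regular. So after an invertible change of the $f_b$ over $O_n$, which preserves $\rho$, we may assume that $f_1$ has order at least $2$.

Let $\xi\in O_n$ lift $x_n$. The derivations $\xi\delta_a$ preserve $O_{n+1}$, and $f_1/\xi^2,f_2/\xi,\dots,f_h/\xi$ lie in $\fa_{n+1}$. If $f/\xi^s\in\fa_{n+1}$, then
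\[
\xi\delta_a(f/\xi^s)\equiv\delta_a(f)/\xi^{s-1}\pmod{\fa_{n+1}}.
\]
The new determinant therefore has value $\rho-w(x_n)$. Starting at $n=0$ and using $\sum w(x_n)=\infty$, we reach an element of some $O_n$ of negative value. This is impossible.
\end{proof}

\begin{theorem}\label{nonarch}
Assume Setting~\ref{setting} and that $S$ is non-archimedean. Use the notation of Discussion~\ref{completion}.
\begin{enumerate}
\item $\e$ is the restriction to $F$ of the order valuation of $\widehat R_H$.
\item $R_n/\p_n$ is regular for $n\gg0$ if and only if $\widehat R_H/\p\widehat R_H$ is regular. These conditions hold if $R$ is excellent.
\item If the conditions in item 2 hold, then $\e=\ord_T$, and $V$ is monomial of type $(1,\dots,1)$ in $r=\dim S-1$ elements that generate $P$ as an ideal of $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
The rings $R_n/\p_n$ and $R_n'/\p_nR_n'$ have the same completion, and $\widehat R_H/\p\widehat R_H$ is a localization of the latter. Together with Lemma~\ref{jacobian}, this proves the equivalence in item 2. The ring $\widehat R_H/\p\widehat R_H$ is a local ring of a formal fiber of $R$, so it is regular if $R$ is excellent.

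Assume that $R_n/\p_n$ is regular. Write $\p_n=(y_1,\dots,y_r)$, where $r=\dim T$ and the $y_i$ are part of a regular system of parameters. For $m\ge n$, the $y_i/\pi_{n,m}$ generate $\p_m$ and are part of a regular system of parameters of $R_m$. Thus the $z_i=\pi_ny_i$ are normalized of degree $1$, with algebraically independent classes. Theorem~\ref{known}(5), applied from $R_n$ onward, and the equality $\e(y_1)=1$ give $\e=\ord_T$. If $f$ is normalized of degree $j$, then $f_{(m)}\in P^j\cap R_m=\p_m^j$ for $m\gg0$. Hence $\bar f\in k[\bar z_1,\dots,\bar z_r]$. This proves item 3.

By Lemma~\ref{jacobian} with $\fb=H$, item 3 applies to the sequence $\{R_n'\}$. So $\e'$ is the order valuation of $\widehat R_H$, and item 1 follows.
\end{proof}

The hypothesis in item 3 cannot be omitted. We use a construction of the kind introduced by Nagata and Rotthaus, in the form developed in \cite{HRW}.

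\begin{example}\label{nonexcellent}
Let $\kappa$ be any field, let $D=\kappa[x,y,z]_{(x,y,z)}$, and let $D^*$ be its $x$-adic completion. Choose $\varphi,\chi\in x\kappa[[x]]$ algebraically independent over $\kappa(x)$, and put
\[
Y=y-\varphi,\quad Z=z-\chi,\quad f=Y^2,\quad g=Y^3+Z^4,\quad R=\kappa(x,y,z,f,g)\cap D^*.
\]
The ring $D[\varphi,\chi]=D[Y,Z]$ is free over $D[f,g]$. Also $D^*[1/x]$ is flat over $D[\varphi,\chi]$, because $\kappa((x))$ is flat over $\kappa[x,\varphi,\chi]$. Hence $D[f,g]\to D^*[1/x]$ is flat. The Noetherian Flatness Theorem \cite[Chapter 6]{HRW}, applied to $f-y^2$ and $g-y^3-z^4$ in $xD^*$, says that under this condition $R$ is a Noetherian local ring with $x$-adic completion $D^*$, and that $R[1/x]$ is a localization of $D[f,g]$. In particular, $R$ is regular of dimension $3$.

Take the quadratic transforms along the formal curve $Y=Z=0$, so that $R_n'$ has regular parameters $x,Y/x^n,Z/x^n$. Then $f$ and $g$ are normalized of degrees $2$ and $3$, the union is non-archimedean, and $H=(Y,Z)$. Since $H\cap D=0$, we have $T=D[f,g]_{(f,g)}$. The regular parameters $f,g$ of $T$ have different $\e$-values, so $\e$ does not define the order valuation ring of $T$. Moreover $\e\ge2$ on $P$, so $A$ is zero in degree $1$, while $\bar g^2=\bar f^3$. Thus $A$ is not integrally closed, and $V$ is not monomial.
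\end{example}

\section{Quadratic transforms of a Noetherian local domain}\label{s7}

For a singular local domain $(B,\n)$, the Rees valuations of $\n$ take the place of the order valuation. We normalize them by $\nu(\n)=1$. They form the unique irredundant finite family whose minimum is the asymptotic Samuel function of $\n$ \cite[Chapter 10]{SH}. We write $\mu(B)$ for the multiplicity of $B$.

\begin{discussion}\label{rees}
Let $(B,\n)$ be an excellent local domain. Its multiplicity does not increase under a local quadratic transform \cite{Ben}. Assume $\dim B\ge2$, and let $X$ be the blow-up of $\n$. For a component $Z$ of the exceptional divisor, let $\deg Z$ be its projective degree, and let $\ell_Z(f)$ be the length of $\mathcal O_{X,Z}/(f)$. Then $\mu(B)=\sum_Z\ell_Z(\n)\deg Z$. The degree formula of Rees \cite{Rees} states that, for nonzero $f\in B$, the multiplicity of the divisor of $f$ is
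\begin{equation}\label{eqrees}
\sum_{\hgt\p=1}{\rm length}(B_\p/fB_\p)\,\mu(B/\p)=\sum_Z\ell_Z(f)\deg Z=\sum_{j=1}^{\mu(B)}\nu_j(f).
\end{equation}
Here $\nu_1,\dots,\nu_{\mu(B)}$ is a list, independent of $f$, of all the Rees valuations of $\n$, with suitable repetitions.
\end{discussion}

Given a sequence as in Setting~\ref{setting}, let $\Lambda$ be the $\mathbb Q$-vector space spanned by the sequences $(\sigma_n)_n$ and $(\ord_n(x_l))_n$ for $l\ge0$. Here we identify sequences that agree for $n\gg0$.

\begin{lemma}\label{degrees}
Assume Setting~\ref{setting} with $R$ excellent, and let $\q$ be a prime ideal of $T$. Assume that the rings $(B_n,\n_n)=R_n/(\q\cap R_n)$ have dimension at least $2$ and all have multiplicity $\mu$. Let $\nu_{n,1},\dots,\nu_{n,\mu}$ be the list in \eqref{eqrees} for $B_n$.
\begin{enumerate}
\item $\nu_{n,j}(x_l)=\ord_n(x_l)$ for all $j$ and all $l<n$.
\item For nonzero $f$ in the quotient field of $B_0$, the sequence $d_n(f)=\sum_j\nu_{n,j}(f)$ lies in $\Lambda$.
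\end{enumerate}
\end{lemma}

\begin{proof}
Write $n\to i$ if $n>i$ and $R_n\subseteq V_i$. In this case the transform $\xi_{i,n}=x_i/\pi_{i+1,n}$ of $x_i\in R_{i+1}$ is a regular parameter of $R_n$. Let $Z$ be an exceptional component of the blow-up of $B_i$. If its local ring is a localization $(B_n)_\p$, put $\mu_n(Z)=\mu(B_n/\p)$; otherwise put $\mu_n(Z)=0$. The multiplicity of a point of $Z$ is at most $\deg Z$, so $\mu_n(Z)\le\deg Z$. Also $\mu_n(Z)=0$ unless $n\to i$.

We claim that if $n\to i$, then the divisor of $\xi_{i,n}$ on $B_n$ is the strict transform of $\sum_Z\ell_Z(\n_i)Z$. This is clear for $n=i+1$. Whenever it holds,
\[
\mu\le d_n(\xi_{i,n})=\sum_Z\ell_Z(\n_i)\mu_n(Z)\le\sum_Z\ell_Z(\n_i)\deg Z=\mu.
\]
Therefore
\begin{equation}\label{eqequal}
\nu_{n,j}(\xi_{i,n})=1\ \text{ for all }j,\qquad\mu_n(Z)=\deg Z\ \text{ for all }Z.
\end{equation}
If $n+1\to i$, the first equality shows that $\xi_{i,n}/x_n$ is a unit at each height $1$ prime of $B_{n+1}$ containing $x_n$. The claim follows by induction, and \eqref{eqequal} holds whenever $n\to i$.

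For $l<n$, the element $x_l$ is a unit of $R_n$ times the product of the $\xi_{i,n}^{\ord_i(\m_l)}$ over all $i\ge l$ with $n\to i$. This gives item 1, as well as
\[
\ord_n(\m_l)=\sum_{n\to i,\ i\ge l}\ord_i(\m_l).
\]
For item 2 we may assume $f\in B_0$. Let $o_n$ be the multiplicity on $B_n$ of the strict transform of the divisor of $f$ on $B_0$. These nonnegative integers do not increase, so they are eventually constant. Every other component of the divisor of $f$ on $B_n$ comes from an exceptional component $Z$. By \eqref{eqrees} and \eqref{eqequal}, $d_n(f)=o_n+\sum_{n\to i}d_i(f)$. Induction gives $d_n(f)=\sum_{l\le n}o_l\ord_n(\m_l)$. Since $\sigma_n=\sum_{l\le n}\ord_n(\m_l)$, this sequence lies in $\Lambda$.
\end{proof}

The following lemma recovers the individual terms from sums such as $d_n(f)$.

\begin{lemma}\label{sorting}
Let $\Lambda$ be a nonzero $\mathbb Q$-vector space of rational sequences modulo eventual equality, each of which has eventually constant sign. For each $n$, let $\gamma_{n,1}\le\dots\le\gamma_{n,\mu}$ be rational numbers. Assume that $\sum_j\gamma_{n,j}$ and $\sum_j\min(\gamma_{n,j},\lambda_n)$ lie in $\Lambda$ for all $\lambda\in\Lambda$. Then each sequence $(\gamma_{n,j})_n$ lies in $\Lambda$.
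\end{lemma}

\begin{proof}
Let $\mathcal U$ be a nonprincipal ultrafilter on $\mathbb N$. The totally ordered group $\Lambda$ embeds in the ultrapower $\mathbb Q^{\mathbb N}/\mathcal U$. Let $\gamma_j$ be the class of $(\gamma_{n,j})_n$. By hypothesis, for each $\lambda\in\Lambda\cup\{\pm\infty\}$, the sum of the $\gamma_j$ less than $\lambda$ lies in $\Lambda$.

Group the $\gamma_j\notin\Lambda$ according to the cut they define in $\Lambda$. Distinct groups are separated by elements of $\Lambda$. Taking differences, we see that the sum of each group lies in $\Lambda$, and hence so does its mean. But the members of a group cannot all lie strictly on one side of their mean. Thus every $\gamma_j$ is in $\Lambda$.

The function $\lambda\mapsto\sum_j\min(\gamma_j,\lambda)$ on $\Lambda$ is independent of $\mathcal U$, and its changes of slope determine the $\gamma_j$. So $(\gamma_{n,j})_n$ agrees with a fixed element of $\Lambda$ on a set that belongs to every nonprincipal ultrafilter. Such a set is cofinite.
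\end{proof}

A set of valuation rings of a field $K$ is \emph{constructible} if it is a finite Boolean combination of sets $\{U\mid g\in U\}$ with $g\in K$. These sets form a basis for the patch topology.

\begin{theorem}\label{singular}
Let $\{(B_n,\n_n)\}_{n\ge0}$ be a sequence of local quadratic transforms of a Noetherian local domain $B=B_0$ with quotient field $K\ne B$. Let $\overline B$ be the integral closure of $\bigcup_nB_n$. There are finitely many valuation rings $U_1,\dots,U_s$ of $K$, dominating every $B_n$, with the following properties.
\begin{enumerate}
\item Let $\mathcal C$ be a constructible set. For $n\gg0$, $\mathcal C$ contains a Rees valuation ring of $\n_n$ if and only if it contains some $U_j$.
\item Each $U_j$ has rank at most $2$.
\item $\overline B=U_1\cap\dots\cap U_s\cap\overline B[1/y]$, where $y$ generates $\n_lB_{l+1}$ and $l\gg0$.
\item $s\le\sum_\q\mu(\widehat B/\q)$, where $\q$ runs over the minimal primes of $\widehat B$. In particular, $s\le\mu(B)$ if $\widehat B$ is equidimensional.
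\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $B$ is complete. Write it as the quotient of a complete regular local ring $R$ by a nonzero prime, and lift the sequence to quadratic transforms $R_n$ of $R$. After deleting finitely many terms, Setting~\ref{setting} holds with $R$ excellent, $B_n=R_n/(\q\cap R_n)$ for a prime $\q$ of $T$, and the multiplicity $\mu$ of $B_n$ is constant.

Let $z,z'$ be indeterminates, and put
\[
R_n^+=R_n[z/\pi_n,z'/\pi_n]_{(\m_n,\,z/\pi_n,\,z'/\pi_n)},\qquad B_n^+=R_n^+\otimes_{R_n}B_n.
\]
These sequences satisfy the hypotheses of Lemma~\ref{degrees}, with the same $\mu$ and $\Lambda$. The order of $z$ in $R_n^+$ is $\sigma_n$. By Theorem~\ref{known}(1) and (6) for $\{R_n^+\}$, each member of $\Lambda$ has eventually constant sign, and the ordered group $\Lambda$ has rank at most $2$.

The Rees valuations of the maximal ideal of $B_n^+$ are the Gauss extensions of those of $\n_n$, with value $1$ on the two new variables. List them as $\nu_{n,1},\dots,\nu_{n,\mu}$. By Lemma~\ref{degrees}(1), $\nu_{n,j}(z)=\nu_{n,j}(z')=\sigma_n$. For $\lambda\in\Lambda$ there are thus integers $a>0$ and $b$, and a Laurent monomial $u$ in the $x_l$, such that $\nu_{n,j}(uz^b)=a\lambda_n$ for all $j$ and all large $n$. Given $g_1,\dots,g_h\in K^\times$, put $\gamma_{n,j}=\min_i\nu_{n,j}(g_i)$. For $n\gg0$,
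\[
\nu_{n,j}\Big(\sum_ig_i(z/z')^i\Big)=\gamma_{n,j},\qquad
\nu_{n,j}\Big(uz^b+\sum_ig_i^a(z/z')^i\Big)=a\min(\gamma_{n,j},\lambda_n).
\]
By Lemmas~\ref{degrees}(2) and~\ref{sorting}, the $\gamma_{n,j}$, arranged in increasing order for each $n$, form $\mu$ sequences in $\Lambda$. In particular, the number of $j$ for which the ring of $\nu_{n,j}$ contains $g_1,\dots,g_h$ is eventually constant. By inclusion and exclusion, so is the number of $j$ for which the ring of $\nu_{n,j}|_K$ belongs to a given constructible set.

Fix a nonprincipal ultrafilter $\mathcal U$. Let $U_j$ be the ring of the valuation $K^\times\to\mathbb Q^{\mathbb N}/\mathcal U$ given by $g\mapsto(\nu_{n,j}(g))_n$. It dominates each $B_n$. Its values lie in $\Lambda$, by the case $h=1$ above, so it has rank at most $2$. For a constructible set $\mathcal C$, the eventual count just described equals the number of $j$ with $U_j\in\mathcal C$. This proves items 1, 2 and 4.

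For item 3 we may take $y=x_0$. Let $g$ belong to the right side. By item 1, there is an $n_0$ such that $\nu_{i,j}(g)\ge0$ for all $j$ and all $i\ge n_0$. No $V_i$ contains $S$, since $x_i\in T^\times$. So for large $n$, the relation $n\to i$ forces $i\ge n_0$; we may also assume that $g$ is integral over $B_n[1/x_0]$. Consider an essential valuation of the normalization of $B_n^+$ that is positive on $x_0$. By excellence it lies over a height $1$ prime of $B_n^+$. That prime comes from an exceptional component, so the valuation is some $\nu_{i,j}$ with $n\to i$. Hence $g$ is integral over $B_n^+$, and by faithful flatness over $B_n$. The reverse inclusion is clear.

Now let $B$ be arbitrary. Let $B_n'$ be the localization of $B_n\otimes_B\widehat B$ at the maximal ideal generated by $\n_n$. The ring $B_n'$ is faithfully flat over $B_n$ and has the same completion. Its asymptotic Samuel function therefore restricts to that of $B_n$. Since $B_n$ is dense in $B_n'$, the restrictions of the Rees valuations of $\n_nB_n'$ remain irredundant. They are thus exactly the Rees valuations of $\n_n$.

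The Rees valuations of $\n_nB_n'$ are those of the quotients of $B_n'$ by its minimal primes. For $n\gg0$, these primes are the strict transforms of a fixed set of minimal primes $\q$ of $\widehat B$. Each such $\q$ gives a sequence of quadratic transforms of $\widehat B/\q$, to which the complete case applies. Let the $U_j$ be the contractions to $K$ of all the resulting valuation rings. Contraction does not increase rank, and the preimage of a constructible set is constructible. This gives items 1, 2 and 4. Item 3 follows because integrality over $B_n$ may be tested in $B_n'$ modulo its minimal primes.
\end{proof}

\begin{example}
The bound in Theorem~\ref{singular}(4) is attained for every multiplicity $\mu$. Let $c_1,\dots,c_\mu$ be distinct elements of a field $\kappa$, put $y_n=y/x^n$ and $z_n=z/x^n$, and let
\[
B_n=\kappa[x,y_n,z_n]_{(x,y_n,z_n)}\Big/\Big(\prod_{j=1}^\mu(z_n-c_jy_n)+x^ny_n^{\mu+1}\Big).
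\]
These domains form a sequence of local quadratic transforms of multiplicity $\mu$. The $j$th plane of the tangent cone of $B_n$ gives a Rees valuation in which $z/y$ has residue $c_j$. These conditions define $\mu$ disjoint constructible sets, so $s=\mu$.
\end{example}

\end{document}
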